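\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Boundaries of attainable sets]
{Volume of the boundary of attainable sets and positivity of hypoelliptic densities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{attainable set, rank condition, porosity, hypoelliptic diffusion}

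\begin{abstract}
We prove that the attainable sets of a smooth control system satisfying the Lie algebra rank condition have boundary of zero volume. In dimension $n$ and step $s$ the boundary has box dimension at most $n-1/s$, and this bound is attained. Under the strong rank condition, the set attainable at a fixed time has boundary of zero volume at every positive time if the controls are bounded, and at all but countably many times in general. Consequently, the law of a hypoelliptic diffusion is equivalent to the volume on its support at all but countably many times. An example on the three-torus shows that exceptional times do occur.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Attainable sets have been a central object of geometric control theory since the early 1970s. They consist of the points that can be reached from given initial conditions by following, forward in time, the members of a family of vector fields. When the Lie brackets of the family span every tangent space, Krener \cite{Kr} proved that an attainable set lies in the closure of its interior. The corresponding condition for a prescribed time goes back to Sussmann and Jurdjevic \cite{SJ}. Thus the boundary of an attainable set is nowhere dense. This does not prevent it from having positive volume, and the main question we address is whether that can happen. All these notions are defined in Section~\ref{s.results}.

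The question has been studied under additional hypotheses. Regularity and perimeter estimates for the boundary were obtained by Lorenz \cite{Lo}, Cannarsa and Frankowska \cite{CF}, and Cannarsa and Cardaliaguet \cite{CC}, by means of interior ball properties. In a Carnot group, Bellettini and Le Donne \cite{BL} showed that a set with constant normal has a representative whose topological and measure-theoretic boundaries coincide; there one has dilations and an invariant cone. Boarotto, Caravenna, Rossi and Vittone \cite{BCRV} considered the region swept out by a set under a single flow. They gave conditions on the set and on the flow which make its boundary negligible, together with counterexamples when these are relaxed. We know of no earlier answer for general systems under the rank condition alone.

The same question arises for degenerate diffusions. By the theorem of Stroock and Varadhan \cite{SV}, the support of the law at time $t$ is the closure of an attainable set. Under H\"ormander's condition \cite{Ho} the law has a smooth density, which by a theorem of Ben Arous and L\'eandre \cite{BAL} is positive precisely at the points reached by some nonsingular control. These two descriptions do not say how large the set of zeros of the density inside the support can be.

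Here we answer both questions. The boundary of any positively invariant set has zero volume, and we find the optimal bound for its box dimension in terms of the step. In particular, this dimension may exceed that of a hypersurface. For the set attainable at a prescribed time the answer depends on the controls. If they range over a compact set, then the boundary has zero volume at every positive time, for an arbitrary initial set, and almost every attainable point is reached by a nonsingular control. If they are unbounded, as in the case of diffusions, then the boundary has zero volume outside a countable set of times. This restriction cannot be removed: at an exceptional time, the density of a hypoelliptic diffusion on a compact manifold may vanish on nearly all of an open subset of its support.

Our proofs use several classical ideas: the comparison with a free nilpotent group, due to Rothschild and Stein \cite{RS}; the anisotropic balls and the frames of maximal determinant of Nagel, Stein and Wainger \cite{NSW}; and the geometric decay of the neighborhoods of a porous set, as in \cite{MV}. Since we deal with infinite families of vector fields and with a fixed time, we prove the versions that we need.

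\section{Statement of results}\label{s.results}

Let $M$ be a connected Riemannian manifold of dimension $n$, without boundary and not necessarily compact. We write $\leb$ for its volume and
$$[Z]_\delta=\{x\in M:\dist(x,Z)<\delta\}$$
for $Z\subset M$. The \emph{upper box dimension} of a nonempty compact set $Z$ is
$$n-\liminf_{\delta\to0}\frac{\log\leb([Z]_\delta)}{\log\delta}.$$

Let $\cF$ be a nonempty family of $C^\infty$ vector fields on $M$, and let $e^{tX}$ denote the local flow of $X$. Given $S\subset M$ and $T>0$, the set $\cA_T(S)$ \emph{attainable at time $T$} consists of all well defined points
\begin{equation}\label{e.word}
e^{t_dX_d}\circ\cdots\circ e^{t_1X_1}(x),
\end{equation}
where $d\ge1$, $x\in S$, $X_j\in\cF$, $t_j>0$ and $t_1+\cdots+t_d=T$. The \emph{attainable set} of $S$ is $\cA(S)=S\cup\bigcup_{T>0}\cA_T(S)$.

A \emph{bracket of length $k$} is a field $[X_1,[X_2,\dots,[X_{k-1},X_k]\dots]]$ with $X_j\in\cF$; for $k=1$ it is a member of $\cF$. We say that $\cF$ has \emph{step at most $s$} at $x$ if the brackets of length at most $s$ span $T_xM$. It has \emph{strong step at most $s$} at $x$ if $T_xM$ is spanned by the differences $X-X'$, with $X,X'\in\cF$, together with the brackets of length $k$, $2\le k\le s$. The \emph{(strong) rank condition} means that the (strong) step is finite at every point. On a neighborhood of a compact set, such a condition is then satisfied by a finite subfamily with a single value of $s$.

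\subsection{Positively invariant sets}

A set $A\subset M$ is \emph{positively invariant} if $\cA(A)=A$. Every set $\cA(S)$ has this property. No measurability is assumed.

\begin{maintheorem}\label{t.invariant}
Assume that $\cF$ has step at most $s$ on a compact set $K$. There are $C,\delta_0>0$ such that, for every positively invariant set $A$,
$$\leb([K\cap\partial A]_\delta)\le C\delta^{1/s}\quad\text{for all }0<\delta<\delta_0.$$
In particular, $K\cap\partial A$ has upper box dimension at most $n-1/s$.
\end{maintheorem}

The first item of the next result is immediate. The second follows because a real analytic family satisfies the rank condition on each of its orbits; see \cite[Chapter 5]{AS}.

\begin{maincorollary}\label{c.null}
\begin{enumerate}
\item If $\cF$ satisfies the rank condition, then $\leb(\partial\cA(S))=0$ for every $S\subset M$.
\item If $M$ and $\cF$ are real analytic, then for every $x\in M$ the boundary of $\cA(x)$ inside the orbit of $x$, with its manifold topology, has zero volume in that orbit.
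\end{enumerate}
\end{maincorollary}

The exponent in Theorem~\ref{t.invariant} cannot be improved, even for the attainable set of a single point.

\begin{maintheorem}\label{t.sharp}
For every $s\ge2$ there are a finite family of step at most $s$ on $\RR^n$, with $n=s+1$, a point $x$ and a compact set $K$ such that $K\cap\partial\cA(x)$ has upper box dimension $n-1/s$.
\end{maintheorem}

\subsection{Attainable sets at a fixed time}

Let $\cR_T(S)$ be the set of \emph{regularly attainable} points, that is, those having a representation \eqref{e.word} whose derivative with respect to $(t_1,\dots,t_d)$, restricted to the hyperplane $t_1+\cdots+t_d=T$, has rank $n$. This is an open subset of $\cA_T(S)$. Hence the closed set
$$Z_T(S)=\overline{\cA_T(S)}\setminus\cR_T(S)$$
contains $\partial\cA_T(S)$. We say that $\cF$ is \emph{bounded} if, for every $k$, it is bounded in the $C^k$ norm on every compact set.

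\begin{maintheorem}\label{t.fixed}
Let $\cF$ be a bounded family satisfying the strong rank condition, and let $K$ be compact. There is $\alpha>0$, and for each $T_0>0$ there are $C,\delta_0>0$, such that
$$\leb([K\cap Z_T(S)]_\delta)\le C\delta^{\alpha}$$
for all $S\subset M$, $T\ge T_0$ and $0<\delta<\delta_0$. In particular, for every $T>0$ the boundary of $\cA_T(S)$ has zero volume, and almost every point of its closure is regularly attainable.
\end{maintheorem}

This applies to systems $\dot x=f(x,u)$ in which $u$ ranges over a compact subset of a Euclidean space and $f$ is continuous together with all its derivatives in $x$. The set reached with measurable controls lies between $\cA_T(S)$ and its closure, so its boundary is also contained in $Z_T(S)$. We do not determine the best value of $\alpha$.

\begin{maincorollary}\label{c.holder}
If $M$ is compact and $\cF$ is a bounded family satisfying the strong rank condition, then $T\mapsto\leb(\cA_T(S))$ is locally H\"older continuous on $(0,\infty)$, uniformly in $S$.
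\end{maincorollary}

We now allow unbounded families. An \emph{invariant tube} is a collection $(A_t)_{t>0}$ of subsets of $M$ such that $\cA_h(A_t)\subset A_{t+h}$ for all $t,h>0$. An example is $A_t=\cA_t(S)$.

\begin{maintheorem}\label{t.tube}
Let $\cF$ satisfy the strong rank condition and let $(A_t)_{t>0}$ be an invariant tube.
\begin{enumerate}
\item $\leb(\partial A_t)=0$ for all but countably many $t$.
\item If the strong step is at most $s$ on a compact set $K$, then $K\cap\partial A_t$ has upper box dimension at most $n-1/s$ for almost every $t$.
\end{enumerate}
\end{maintheorem}

\subsection{Degenerate diffusions}

Given smooth fields $V_0,\dots,V_k$ on $M$, consider the Stratonovich equation
\begin{equation}\label{e.sde}
dx_t=V_0(x_t)\,dt+\sum_{i=1}^kV_i(x_t)\circ dW^i_t,
\end{equation}
whose solution is killed if it explodes. We associate to it the unbounded family
\begin{equation}\label{e.affine}
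\cF=\Big\{V_0+\sum_{i=1}^ku_iV_i:\ u\in\RR^k\Big\}.
\end{equation}
The rank condition for $\cF$ is H\"ormander's condition for $V_0,\dots,V_k$, and the strong rank condition is its parabolic version.

\begin{maintheorem}\label{t.diffusion}
\begin{enumerate}
\item Under the rank condition, every stationary probability measure of \eqref{e.sde} is equivalent to the restriction of $\leb$ to its support.
\item Under the strong rank condition, for every initial law, the law of $x_t$ is equivalent to the restriction of $\leb$ to its support for all but countably many $t>0$.
\end{enumerate}
\end{maintheorem}

Our last result shows that exceptional times must be allowed in Theorems~\ref{t.tube} and~\ref{t.diffusion}, and that boundedness is needed in Theorem~\ref{t.fixed}.

\begin{maintheorem}\label{t.example}
Given $\varepsilon>0$, there are smooth fields $V_0,V_1,V_2$ on a flat three-torus, with \eqref{e.affine} of strong step at most $3$, a point $x$ and a nonempty open set $\Omega$ with the following properties. If $p$ is the density at time $1$ of the solution of \eqref{e.sde} starting at $x$, then:
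\begin{enumerate}
\item $\Omega$ is contained in $\overline{\cA_1(x)}$, which is the support of $p$;
\item both $\Omega\cap\cA_1(x)$ and $\Omega\cap\{p>0\}$ have volume at most $\varepsilon\leb(\Omega)$.
\end{enumerate}
\end{maintheorem}

\subsection{Overview}

In Section~\ref{s.words} we show that variations of the switching times produce all brackets up to a given length. In Section~\ref{s.norms} we introduce norms adapted to each time scale and obtain bounded distortion for them. Theorem~\ref{t.fixed} and Corollary~\ref{c.holder} are proved in Section~\ref{s.ball}. Theorems~\ref{t.invariant} and~\ref{t.tube} follow from a single estimate, stated at the start of Section~\ref{s.tubes}, which uses only Section~\ref{s.words}. Theorem~\ref{t.diffusion} is deduced in Section~\ref{s.density}, and the examples of Theorems~\ref{t.sharp} and~\ref{t.example} are built in Section~\ref{s.examples}.

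\section{Control of brackets by switching times}\label{s.words}

We use Krener's theorem in the following form; see \cite{Kr} or \cite[Chapter 8]{AS}. If a family on a manifold of dimension $d$ satisfies the rank condition, then for each point $x$ there are members $X_1,\dots,X_d$ of the family such that \eqref{e.word}, as a function of $t\in(0,\infty)^d$, has rank $d$ at some point.

\begin{lemma}\label{l.word}
Given $m\ge2$ and $s\ge1$, there are indices $i_1,\dots,i_d\in\{1,\dots,m\}$, a constant $C_0$, and a closed ball $D\subset(0,\infty)^d$ of the hyperplane $t_1+\cdots+t_d=1$, with center $t^*$, having the following property. Given smooth fields $X_1,\dots,X_m$, a point $x\in M$ and a small $r>0$, put
$$F(t)=e^{rt_dX_{i_d}}\circ\cdots\circ e^{rt_1X_{i_1}}(x).$$
Let $V$ be either $r(X_i-X_j)$, or $r^k$ times a bracket of length $k$ of $X_1,\dots,X_m$, with $2\le k\le s$. Then for every $t\in D$ there is $\tau\in\RR^d$ such that
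$$\sum_j\tau_j=0,\qquad |\tau|\le C_0,\qquad DF(t)\tau=V(F(t))+O(r^{s+1}).$$
The error is uniform for $x$ in a compact set and $X_1,\dots,X_m$ in a bounded family.
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the free nilpotent Lie algebra of step $s$ with generators $Y_1,\dots,Y_m$, and let $d=\dim\mathfrak n$. By Krener's theorem on the corresponding simply connected group, there are indices such that
$$\Pi(t)=\exp(t_1Y_{i_1})\cdots\exp(t_dY_{i_d})$$
has rank $d$ at some $t^*\in(0,\infty)^d$. Multiplying $t$ by a positive constant composes $\Pi$ with a dilation of the group, so we may assume that $\sum_jt_j^*=1$. The partial derivatives of $\Pi$, left translated to the identity, are
$$P_j(t)=e^{-t_d\ad Y_{i_d}}\cdots e^{-t_{j+1}\ad Y_{i_{j+1}}}Y_{i_j}.$$
They form a basis of $\mathfrak n$ for all $t$ in a small closed ball $D$ around $t^*$.

As a vector space, $\mathfrak n$ is the part of degree at most $s$ of the free Lie algebra. Hence there is a linear map $\pi_r$ which sends each bracket of length $k\le s$ of the $Y_i$ to $r^k$ times the same bracket of the $X_i$. Now $\partial_jF(t)$ is the value at $F(t)$ of
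$$(e^{rt_dX_{i_d}})_*\cdots(e^{rt_{j+1}X_{i_{j+1}}})_*(rX_{i_j}),$$
and the Taylor series of $(e^{hX})_*$ at $h=0$ is $e^{-h\ad X}$. Expanding in $r$, we get
\begin{equation}\label{e.taylor}
\partial_jF(t)=\pi_r(P_j(t))(F(t))+O(r^{s+1}),
\end{equation}
with the stated uniformity.

Write $V=\pi_r(Y)$, where $Y$ is the corresponding difference or bracket of the generators, and decompose $Y=\sum_j\tau_jP_j(t)$. There are finitely many such $Y$ and $D$ is compact, so $|\tau|\le C_0$. The linear form which equals $1$ on each $Y_i$ and vanishes on $[\mathfrak n,\mathfrak n]$ equals $1$ on each $P_j(t)$ and vanishes on $Y$. Therefore $\sum_j\tau_j=0$, and \eqref{e.taylor} finishes the proof.
\end{proof}

We pass from derivatives to balls by lifting paths.

\begin{lemma}\label{l.lift}
Let $\|\cdot\|$ be a continuous family of norms on the tangent spaces of an open set $U\subset M$. Let $F$ be a smooth map into $U$, defined near a closed Euclidean ball $D$ of center $t^*$ and radius $\rho$. Assume that for all $t\in D$ and $v\in T_{F(t)}M$ there is $\tau$ with $DF(t)\tau=v$ and $|\tau|\le L\|v\|$. Then $F(D)$ contains the open ball of center $F(t^*)$ and radius $\rho/L$ for the path distance of $\|\cdot\|$.
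\end{lemma}

\begin{proof}
Take a piecewise smooth path starting at $F(t^*)$ of length less than $\rho/L$. Since $F$ is a submersion, the path has a maximal lift starting at $t^*$ and orthogonal to the fibers of $F$. The velocity of the lift is the preimage of least norm of the velocity of the path. So the length of the lift is bounded by a constant smaller than $\rho$. It thus stays in a compact subset of the interior of $D$ and is defined up to the endpoint.
\end{proof}

\section{Adapted norms and bounded distortion}\label{s.norms}

In this section and the next, $\cF$ is a bounded family satisfying the strong rank condition and $K$ is compact. Fix a compact neighborhood $K'$ of $K$, a relatively compact open set $U\supset K'$, and $s\ge2$ such that the strong step is at most $s$ on $\overline U$. Constants depend only on these data, unless indicated otherwise. We take $0<r\le r_0$, where $r_0\le1$ will be decreased finitely many times. All the curves that we consider start in $K'$ and have Riemannian length $O(r)$, so they stay in a fixed compact subset of $U$.

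Let $\cV_r$ be the set of all fields $r(X-X')$, with $X,X'\in\cF$, and $r^kB$, where $B$ is a bracket of length $k$ and $2\le k\le s$. For $y\in U$, let $\|\cdot\|_r$ be the norm on $T_yM$ whose unit ball is the closed convex hull of
$$\{\pm V(y):V\in\cV_r\}.$$
It depends continuously on $y$, since $\cV_r$ is equicontinuous and spans. Let $d_r$ be its path distance in $U$ and $B_r(y,\rho)$ the corresponding open balls. From the definitions,
\begin{equation}\label{e.compare}
C_1^{-1}r^{-1}|v|\le\|v\|_r\le C_1r^{-s}|v|
\end{equation}
for some constant $C_1$, and
\begin{equation}\label{e.scale}
d_r\le\theta\, d_{\theta r}\quad\text{for }0<\theta\le1.
\end{equation}

Let $\cW_r$ be the convex hull of the fields $\pm V$ and $\pm rX$, with $V\in\cV_r$ and $X\in\cF$. There is $C_2$ such that
\begin{equation}\label{e.bracket}
\|[W,V]\|_r\le C_2\quad\text{on $U$, for all $W\in\cW_r$ and $V\in\cV_r$.}
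\end{equation}
Indeed, by linearity it is enough to bound $r^{k+l}[B,B']$, where $B$ and $B'$ are brackets of lengths $k,l\le s$. If $k+l\le s$, the Jacobi identity writes this field as a signed sum of a bounded number of members of $\cV_r$. If $k+l>s$, its Riemannian norm is $O(r^{s+1})$ and we apply \eqref{e.compare}.

A \emph{move of duration $\lambda\le1$} is a composition
$$\phi=e^{h_lW_l}\circ\cdots\circ e^{h_1W_1},\qquad W_j\in\cW_r,\quad h_j\ge0,\quad \sum_jh_j\le\lambda.$$
Its inverse is a move of the same duration. The fields in $\cW_r$ have divergence $O(r)$, so we may assume that every move has Jacobian at most $2$.

\begin{lemma}[Bounded distortion]\label{l.distortion}
If $\phi$ is a move of duration $\lambda$, then for all $v\in T_yM$ and $V\in\cV_r$:
\begin{enumerate}
\item $\|D\phi(y)v\|_r\le e^{C_2\lambda}\|v\|_r$;
\item $\|D\phi(y)V(y)-V(\phi(y))\|_r\le C_2\lambda e^{C_2\lambda}$.
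\end{enumerate}
\end{lemma}

\begin{proof}
Fix $r$. For $W\in\cW_r$ and $y'=e^{hW}(y)$ we have
$$De^{hW}(y)V(y)=V(y')-h[W,V](y')+O(h^2),$$
uniformly in $y$, $W$ and $V$. By \eqref{e.bracket},
\begin{equation}\label{e.step}
\|De^{hW}(y)V(y)-V(y')\|_r\le C_2h+O(h^2).
\end{equation}
Taking convex hulls, we see that $De^{hW}(y)$ has norm at most $1+C_2h+O(h^2)$. Split $\phi$ into steps whose durations tend to zero. Multiplying the bounds for their norms gives (1). Adding the errors \eqref{e.step}, each carried to $\phi(y)$ by the remaining steps, gives (2).
\end{proof}

Fix $0<\lambda_0\le1$ such that
$$e^{C_2\lambda_0}\le2\qquad\text{and}\qquad 2C_2\lambda_0\le\frac1{16n}.$$
We call $V_1,\dots,V_n\in\cV_r$ a \emph{frame at $y$} if $|\det(V_1(y),\dots,V_n(y))|$ is at least half of its supremum over all $n$-tuples in $\cV_r$. By Cramer's rule, the coordinates in this basis of each $V(y)$, with $V\in\cV_r$, are at most $2$ in absolute value. The same then holds for the whole unit ball, so
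\begin{equation}\label{e.frame}
\sum_j|a_j|\le2n\Big\|\sum_ja_jV_j(y)\Big\|_r\quad\text{for all }a\in\RR^n.
\end{equation}

\begin{corollary}\label{c.frame}
Let $V_1,\dots,V_n$ be a frame at $y\in K'$ and let $z=\phi(y)$, where $\phi$ is a move of duration $\lambda_0$. If $v_1,\dots,v_n\in T_zM$ satisfy $\|v_j-V_j(z)\|_r\le1/(16n)$, then
$$\sum_j|a_j|\le8n\Big\|\sum_ja_jv_j\Big\|_r\quad\text{for all }a\in\RR^n.$$
In particular, the $v_j$ form a basis.
\end{corollary}

\begin{proof}
By \eqref{e.frame} and Lemma~\ref{l.distortion}(1) for $\phi^{-1}$, the vector $\sum_ja_jD\phi(y)V_j(y)$ has norm at least $\sum_j|a_j|/(4n)$. By Lemma~\ref{l.distortion}(2), it differs from $\sum_ja_jv_j$ by at most $\sum_j|a_j|/(8n)$.
\end{proof}

From now on we put $\kappa=\lambda_0/(32n^2)$.

\begin{lemma}\label{l.volume}
For each $0<\eta\le1$ there is $C_\eta>1$ such that
$$\leb(B_r(z,4\kappa))\le C_\eta\leb(B_r(z,\eta))\quad\text{for all $z\in K'$ and $r\le r_0$.}$$
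\end{lemma}

\begin{proof}
Take a frame at $z$. For $a$ in the Euclidean ball $|a|\le\lambda_0/n$, define
$$\phi_a=e^{a_nV_n}\circ\cdots\circ e^{a_1V_1}\qquad\text{and}\qquad\Phi(a)=\phi_a(z).$$
Each $\phi_a$ is a move of duration $\lambda_0$. The vector $\partial_j\Phi(a)$ is the image of a value of $V_j$ by the derivative of the last $n-j$ flows. By Lemma~\ref{l.distortion}(2), it is within $1/(16n)$ of $V_j(\Phi(a))$. Hence $\Phi$ is $2n$-Lipschitz for $d_r$. Also, by Corollary~\ref{c.frame} and Lemma~\ref{l.lift} with $L=8n$, its image contains $B_r(z,4\kappa)$.

Cover the domain of $\Phi$ by open balls of radius $\eta/(4n)$ centered at points $a^1,\dots,a^N$ of it, with $N$ independent of $z$ and $r$. Then
$$B_r(z,4\kappa)\subset\bigcup_{i=1}^NB_r(\Phi(a^i),\eta/2)\subset\bigcup_{i=1}^N\phi_{a^i}(B_r(z,\eta)),$$
where the last inclusion is Lemma~\ref{l.distortion}(1) for $\phi_{a^i}^{-1}$. As the Jacobians are at most $2$, we may take $C_\eta=2N$.
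\end{proof}

The next lemma says that different controls, used for the same time, lead to points which are close for $d_r$.

\begin{lemma}\label{l.close}
If $z\in K'$, $0<\lambda\le\lambda_0$ and $y,y'\in\cA_{\lambda r}(z)$, then $d_r(y,y')\le2\lambda$.
\end{lemma}

\begin{proof}
After a common subdivision of time, $y$ and $y'$ are obtained from $z$ by following fields $rX_j$ and $rX_j'$, respectively, for times $h_j$ with sum $\lambda$. For $0\le\sigma\le1$, let $\gamma(\sigma)$ be the point obtained by following instead the fields
$$(1-\sigma)rX_j+\sigma rX_j'\in\cW_r.$$
By variation of constants, $\gamma'(\sigma)$ is an integral, over a time interval of length $\lambda$, of values of the fields $r(X_j'-X_j)\in\cV_r$ carried by derivatives of moves of duration $\lambda_0$. Lemma~\ref{l.distortion}(1) gives $\|\gamma'(\sigma)\|_r\le2\lambda$.
\end{proof}

\section{A ball inside the attainable set}\label{s.ball}

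We now find, near each attainable point and at each small scale, a ball of definite size made of regularly attainable points. It is obtained by changing only the last part of the trajectory.

\begin{proposition}\label{p.ball}
There is $0<\eta\le\kappa/4$ such that, for all $S\subset M$, $T>0$, $r\le\min\{r_0,T\}$ and $y\in K\cap\overline{\cA_T(S)}$, there is a point $w$ with
$$B_r(w,2\eta)\subset B_r(y,\kappa)\cap\cR_T(S).$$
\end{proposition}

\begin{proof}
Put $\lambda=\kappa/8$, so that $2\lambda\le\lambda_0$. Choose $y'\in\cA_T(S)$ with $d_r(y,y')<\kappa/4$, and let $z$ be the position at time $T-\lambda r$ of a trajectory leading from $S$ to $y'$. Then
$$z\in\cA_{T-\lambda r}(S)\qquad\text{and}\qquad y'\in\cA_{\lambda r}(z),$$
and $z$ is the image of $y'$ by a move of duration $\lambda$. Both points lie in $K'$ if $r_0$ is small.

Take a frame $V_1,\dots,V_n$ at $y'$. Its members are formed from at most $m=ns$ fields of $\cF$, which we list as $X_1,\dots,X_m$, with repetitions if necessary. Let $F:D\to M$ be the map of Lemma~\ref{l.word} for these fields, with base point $z$ and with $\lambda r$ in the place of $r$. For $t\in D$ we have $F(t)\in\cA_{\lambda r}(z)$. In particular, $F(t)$ is the image of $y'$ by a move of duration $2\lambda$.

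For each $j$ there is $1\le k_j\le s$ such that Lemma~\ref{l.word} applies to the field $\lambda^{k_j}V_j$. Dividing by $\lambda^{k_j}$ and using \eqref{e.compare}, we obtain a vector $\tau^j$ tangent to $D$ with
$$|\tau^j|\le C_0\lambda^{-s}\qquad\text{and}\qquad\|DF(t)\tau^j-V_j(F(t))\|_r=O(r).$$
The error is uniform because $\cF$ is bounded, so it is at most $1/(16n)$ for small $r_0$. By Corollary~\ref{c.frame}, the hypothesis of Lemma~\ref{l.lift} holds with $L=8nC_0\lambda^{-s}$. Thus $F(D)$ contains $B_r(w,2\eta)$, where $w=F(t^*)$ and $\eta>0$ depends only on $L$ and on the radius of $D$. We may assume that $\eta\le\kappa/4$.

Since $F$ has rank $n$ on $D$ and $z\in\cA_{T-\lambda r}(S)$, we have $F(D)\subset\cR_T(S)$. Finally, Lemma~\ref{l.close} gives $d_r(w,y')\le\kappa/4$, and so $B_r(w,2\eta)\subset B_r(y,\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.fixed}]
Let $Z=K\cap Z_T(S)$, which is compact and may be assumed nonempty. Put $r_1=\min\{r_0,T_0\}$ and $\theta=\eta/\kappa\le1/4$. For $r\le r_1$ define
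$$N(r)=\{x\in U:d_r(x,Z)<\kappa\}.$$
Take a maximal subset $\{y_i\}$ of $Z$ whose points are at $d_r$-distance at least $2\kappa$ from one another. The balls $B_r(y_i,\kappa)$ are pairwise disjoint subsets of $N(r)$, and the balls $B_r(y_i,3\kappa)$ cover $N(r)$. Let $w_i\in K'$ be the point given by Proposition~\ref{p.ball} for $y_i$. Then the balls $B_r(w_i,4\kappa)$ also cover $N(r)$.

By \eqref{e.scale}, each point of $N(\theta r)$ is at $d_r$-distance less than $\eta$ from $Z$. As $B_r(w_i,2\eta)$ does not meet $Z$, the balls $B_r(w_i,\eta)$ are pairwise disjoint subsets of $N(r)\setminus N(\theta r)$. Lemma~\ref{l.volume} now gives
\begin{align*}
\leb(N(r))-\leb(N(\theta r))&\ge\sum_i\leb(B_r(w_i,\eta))\\
&\ge C_\eta^{-1}\sum_i\leb(B_r(w_i,4\kappa))\ge C_\eta^{-1}\leb(N(r)).
\end{align*}
Setting $q=1-C_\eta^{-1}$, we get $\leb(N(\theta^kr_1))\le q^k\leb(U)$ for all $k\ge0$. By \eqref{e.compare}, we have $[Z]_\delta\subset N(r)$ whenever $\delta\le\kappa r^s/C_1$. The theorem follows with $\alpha=\log q/(s\log\theta)$.
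\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.holder}]
The sets $A_T=\cA_T(S)$ are measurable, since their boundaries have zero volume. Let $c$ be larger than the norm of every field in $\cF$, and take any $X\in\cF$. Then
$$e^{hX}(A_T)\subset A_{T+h}\subset A_T\cup[\partial A_T]_{ch}.$$
For $T\ge T_0$ and small $h>0$, Theorem~\ref{t.fixed} with $K=M$ gives
$$-Ch\le\leb(A_{T+h})-\leb(A_T)\le Ch^\alpha,$$
with $C$ independent of $S$.
\end{proof}

\section{Boundaries of invariant tubes}\label{s.tubes}

We no longer assume that $\cF$ is bounded. Theorems~\ref{t.invariant} and~\ref{t.tube} are consequences of the following estimate.

\begin{theorem}\label{t.sweep}
Assume that $\cF$ has strong step at most $s$ on a compact set $K$. There are $C,c,r_0>0$ and a smooth function $\chi\ge0$ with compact support such that the following holds. For every invariant tube $(A_t)_{t>0}$, the function
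$$v(t)=\int_{\overline{A_t}}\chi\,d\leb$$
has the properties:
\begin{enumerate}
\item $v(t)+Ct$ is nondecreasing;
\item for all $t>0$ and $0<r<\min\{r_0,t\}$,
$$\leb([K\cap\partial A_t]_{cr^s})\le v(t+r)-v(t-r)+2Cr.$$
\end{enumerate}
\end{theorem}

Let us first deduce Theorem~\ref{t.invariant}. If $\cF$ has step at most $s$, then $\cF\cup\{0\}$ has strong step at most $s$. A positively invariant set $A$ defines an invariant tube $A_t=A$ for this larger family. Then $v$ is constant, and (2) with $\delta=cr^s$ is the required bound.

To deduce Theorem~\ref{t.tube}, note that by (1) the function $v$ is continuous outside a countable set and differentiable almost everywhere. At a point of continuity, (2) gives $\leb(K\cap\partial A_t)=0$, and we exhaust $M$ by countably many compact sets. At a point of differentiability, the right hand side of (2) is $O(r)$, which gives the bound on the dimension.

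\begin{proof}[Proof of Theorem~\ref{t.sweep}]
Choose $X_1,\dots,X_m\in\cF$ having strong step at most $s$ on the closure of a relatively compact open set $U\supset K$. Choose a compact neighborhood $K_1$ of $K$ and a compact neighborhood $K_2\subset U$ of $K_1$. Let $\chi\ge0$ be supported in $K_1$ and equal to $1$ near $K$.

Let $F$ be the map of Lemma~\ref{l.word} for these fields, with base point $x\in K_2$, and put $g_r(x)=F(t^*)$. For small $r$, the map $g_r$ is a diffeomorphism from a neighborhood of $K_2$ onto its image, and it is $O(r)$-close to the identity in the $C^1$ topology.

Any vector $\xi\in T_{F(t)}M$, with $t\in D$, is a linear combination of values of the finitely many fields $V$ of Lemma~\ref{l.word}, with coefficients $O(r^{-s}|\xi|)$. So there is $\tau$ tangent to $D$ with
$$|\tau|=O(r^{-s}|\xi|)\qquad\text{and}\qquad|DF(t)\tau-\xi|=O(r|\xi|).$$
For small $r$ the last error is at most $|\xi|/2$. Iterating, we solve $DF(t)\tau=\xi$ exactly, with the same type of bound on $\tau$. Lemma~\ref{l.lift}, applied to the Riemannian norm, gives $c>0$ such that
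\begin{equation}\label{e.krener}
B(g_r(x),3\delta)\subset\cA_r(x)\quad\text{for all $x\in K_2$, where }\delta=cr^s.
\end{equation}
Here $B$ denotes a Riemannian ball.

For $A\subset M$ define the Borel sets
$$A^+=[A]_\delta\qquad\text{and}\qquad A^-=M\setminus[M\setminus A]_\delta.$$
Then $A^-\subset\overline A\subset A^+$ and $[\partial A]_\delta\subset A^+\setminus A^-$. We claim that, for small $r$,
\begin{equation}\label{e.sweep}
g_r(A_t^+\cap K_1)\subset A_{t+r}^-.
\end{equation}
Indeed, given $x\in A_t^+\cap K_1$, there is $x'\in A_t\cap K_2$ with $\dist(x,x')<\delta$. Then $\dist(g_r(x),g_r(x'))<2\delta$, and \eqref{e.krener} at $x'$ shows that $B(g_r(x),\delta)\subset A_{t+r}$.

Changing variables in \eqref{e.sweep}, we find a constant $C$, independent of the tube, such that
\begin{equation}\label{e.integral}
\begin{split}
\int_{A_{t+r}^-}\chi\,d\leb&\ge\int_{A_t^+\cap K_1}(\chi\circ g_r)\,|\det Dg_r|\,d\leb\\
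&\ge\int_{A_t^+}\chi\,d\leb-Cr.
\end{split}
\end{equation}
In particular $v(t+r)\ge v(t)-Cr$ for all small $r$, which proves (1). Using \eqref{e.integral} at the times $t$ and $t-r$, we obtain
$$\int_{A_t^+}\chi\,d\leb\le v(t+r)+Cr\qquad\text{and}\qquad\int_{A_t^-}\chi\,d\leb\ge v(t-r)-Cr.$$
Since $\chi=1$ on $[K]_\delta$ for small $r$, subtracting these inequalities gives (2).
\end{proof}

\section{Positivity of densities}\label{s.density}

Here we prove Theorem~\ref{t.diffusion}. The formal adjoint of the generator of \eqref{e.sde} has the form
$$L^*=\frac12\sum_{i=1}^kV_i^2-V_0+\sum_{i=1}^kb_iV_i+c,$$
where $b_i$ and $c$ are smooth functions. The next lemma is a version of the strong maximum principle of Bony \cite{Bo} and of Stroock and Varadhan \cite{SV}. We derive it from the support theorem of \cite{SV}, which says that, for smooth coefficients with compact support, a diffusion stays with positive probability in any uniform neighborhood of a smoothly controlled trajectory with the same initial point.

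\begin{lemma}\label{l.positive}
If $p\ge0$ is smooth and $L^*p=0$, then $\{p>0\}$ is positively invariant for the family \eqref{e.affine}.
\end{lemma}

\begin{proof}
Suppose that $p(x)>0$ and $y=e^{hX}(x)$, where $h>0$ and $X=V_0+\sum_iu_iV_i$. Let $\xi$ be the diffusion with generator $L^*-c$ starting at $y$. The curve $\gamma(\sigma)=e^{-\sigma X}(y)$, $0\le\sigma\le h$, is a controlled trajectory for this diffusion, with controls $-u_i-b_i(\gamma(\sigma))$, and it ends at $x$.

Take a relatively compact open neighborhood $O$ of the curve, and let $\zeta$ be the minimum of $h$ and the exit time of $\xi$ from $O$. It\^o's formula gives
$$p(y)=\mathbb E\Big[p(\xi_\zeta)\exp\int_0^\zeta c(\xi_\sigma)\,d\sigma\Big].$$
Cutting off the coefficients outside $\overline O$ does not affect this expression. By the support theorem, with positive probability $\zeta=h$ and $p(\xi_h)>0$. Hence $p(y)>0$.
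\end{proof}

A stationary probability measure is a distributional solution of $L^*p=0$. Under the rank condition it has a smooth density $p$, by H\"ormander's theorem \cite{Ho}. The measure is equivalent to the volume on the open set $P=\{p>0\}$, and its support is $\overline P$. Lemma~\ref{l.positive} and Theorem~\ref{t.invariant} give $\leb(\overline P\setminus P)=0$, which proves the first item of Theorem~\ref{t.diffusion}.

Under the strong rank condition, H\"ormander's theorem shows that the laws of $x_t$ have densities $p(t,\cdot)$, where $p$ is a smooth solution of $(L^*-\partial_t)p=0$ on $(0,\infty)\times M$. Apply Lemma~\ref{l.positive} on this manifold, with $\partial_t+V_0$ in the place of $V_0$. It says that the open sets $P_t=\{p(t,\cdot)>0\}$ form an invariant tube. By Theorem~\ref{t.tube}, $\leb(\overline{P_t}\setminus P_t)=0$ for all but countably many $t$. This proves the second item.

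\section{Attainable sets with large boundary}\label{s.examples}

\subsection{Extremal dimension}

We prove Theorem~\ref{t.sharp} by superposing oscillations at rapidly decreasing scales. For $s=2$ the phenomenon is that found by Kirchheim and Serra Cassano \cite{KS}, who constructed an intrinsically regular surface of Euclidean dimension $5/2$ in the Heisenberg group.

On $\RR^{s+1}$, with coordinates $x_0,\dots,x_s$ and standard basis $e_0,\dots,e_s$, let
$$X_0=\partial_0+\sum_{j=2}^sx_{j-1}\partial_j\qquad\text{and}\qquad X_\pm=X_0\pm\partial_1.$$
Since $[\partial_j,X_0]=\partial_{j+1}$ for $1\le j<s$, the pair $X_\pm$ has step at most $s$. For $a\in\RR$ put
$$P_a(x)=\sum_{i=0}^{s-1}x_{s-i}\frac{(a-x_0)^i}{i!}.$$
Then $X_0P_a=0$, $\partial_sP_a=1$ and $\partial_1P_a=(a-x_0)^{s-1}/(s-1)!$. Fix a smooth $\psi:\RR\to[0,1]$, supported in $(-1/2,1/2)$ and equal to $1$ on $[-1/4,1/4]$. Given $r>0$, let $\Lambda$ be one of the grids $r\ZZ$ and $r(\ZZ+1/2)$, and define
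$$b_{r,\Lambda}(x)=r\sum_{a\in\Lambda}\psi\Big(\frac{x_0-a}r\Big)\cos\big(r^{-s}P_a(x)\big).$$
We have $|b_{r,\Lambda}|\le r$ and $|X_\pm b_{r,\Lambda}|\le C$, where $C=1+\sup|\psi'|$. Moreover, if $\dist(x_0,\Lambda)\le r/4$, then $b_{r,\Lambda}$ takes both values $\pm r$ on the segment
$$I_r(x)=\{x+\sigma e_s:0\le\sigma\le2\pi r^s\}.$$

Let $\varepsilon_k=2^{-k-1}/C$. We shall choose grids $\Lambda_k$ and scales $r_k\le2^{-k^2}$, with $r_{k+1}\le r_k/4$, and set
$$H_k=x_0-\sum_{l=1}^k\varepsilon_lb_{r_l,\Lambda_l}\qquad\text{and}\qquad H=\lim_{k\to\infty}H_k.$$
For any such choice, $|H_k-x_0|\le1/2$, and $H_k$ increases at a rate between $1/2$ and $3/2$ along the trajectories of $X_+$, $X_-$ and $X_0$. The same holds for the continuous function $H$. Hence $A=\{H>0\}$ is open and positively invariant for $X_\pm$. In the coordinates
$$(h,x')\mapsto e^{hX_0}(0,x'),\qquad h\in\RR,\quad x'\in\RR^s,$$
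which preserve volume, $A$ is the region above a continuous graph. So it is connected. Let $Q$ be the image of $[-1,1]\times[0,1]^s$ in these coordinates, and let $K$ be the closure of $[Q]_7$.

Suppose that $H_{k-1}$ has been defined. It is smooth and $s\ge2$, so we can take $r_k$ so small that the oscillation of $H_{k-1}$ on $I_{r_k}(x)$ is at most $\varepsilon_kr_k/4$ for all $x\in Q$. By the bounds on $X_0H_{k-1}$, the set
$$G_k=\{x\in Q:|H_{k-1}(x)|<\varepsilon_kr_k/4\}$$
has volume at least $\varepsilon_kr_k/3$. Choose $\Lambda_k$ so that $\dist(x_0,\Lambda_k)\le r_k/4$ on a subset $G_k'\subset G_k$ of at least half this volume.

We have $|H-H_k|\le\varepsilon_kr_k/4$. Thus, for $x\in G_k'$, the function $H$ differs from $-\varepsilon_kb_{r_k,\Lambda_k}$ by at most $3\varepsilon_kr_k/4$ on $I_{r_k}(x)$. It therefore changes sign on this segment, which must meet $\partial A$. Consequently,
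$$\leb([K\cap\partial A]_{7r_k^s})\ge\varepsilon_kr_k/6=r_k^{1+o(1)}.$$
Together with Theorem~\ref{t.invariant}, this shows that $K\cap\partial A$ has upper box dimension $n-1/s$.

It remains to realize $A$ as the attainable set of a point. Take a smooth $\rho\ge0$ with $\{\rho>0\}=A$, and let $\cF$ consist of $X_\pm$ and the fields $\pm\rho\,\partial_j$, for $0\le j\le s$. The new fields vanish outside $A$, so $A$ is still positively invariant. Any two points of $A$ are joined inside $A$ by a polygonal line with sides parallel to the axes, and the new fields traverse it in finite time. Hence $A=\cA(x)$ for every $x\in A$.

\subsection{An exceptional time}

We finally prove Theorem~\ref{t.example}. On $M=(\RR/10\ZZ)^2\times\RR/2\pi\ZZ$, with coordinates $(y,\theta)$, let
$$V_0=\cos\theta\,\partial_{y_1}+\sin\theta\,\partial_{y_2}\qquad\text{and}\qquad V_1=\partial_\theta.$$
The fields $V_1$, $[V_1,V_0]$ and $[V_1,[V_1,V_0]]$ span every tangent space. So \eqref{e.affine} has strong step at most $3$, whatever the choice of $V_2$.

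We regard $y$ as a complex number when $|y|<5$. Take a dense sequence of angles $(\varphi_k)$ and numbers $0<\tau_k\le1/10$ with $8\sum_k\tau_k\le2\pi\varepsilon$. Let
$$O_k=\{\rho e^{i\varphi}:\ 1-\tau_k<\rho<2,\ |\varphi-\varphi_k|<\tau_k\}\qquad\text{and}\qquad O=\bigcup_kO_k.$$
Choose a smooth function $\beta\ge0$ with $\{\beta>0\}=O$, and define the radial field
$$V_2=\beta(y)\,(y_1\partial_{y_1}+y_2\partial_{y_2}).$$
Let $x=(0,0)$ and $\Omega=\{1<|y|<2\}$.

By the support theorem, the support of $p$ is $\overline{\cA_1(x)}$. For $i=1,2$ and $a\in\RR$, the map $e^{aV_i}$ is the limit of $e^{h(V_0+(a/h)V_i)}$ as $h\to0$. Therefore $\overline{\cA_1(x)}$ contains all the points
$$e^{aV_1}\circ e^{bV_2}\circ e^{V_0}\circ e^{\varphi_kV_1}(x),\qquad a,b\in\RR.$$
The first two flows lead to $y=e^{i\varphi_k}\in O_k$. Varying $a$ and $b$, we obtain every point $(\rho e^{i\varphi_k},\theta)$ with $1\le\rho<2$. These are dense in $\Omega$, which proves (1).

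Now let $(y_t,\theta_t)$, $0\le t\le1$, be either a trajectory of \eqref{e.affine} or a typical sample path of \eqref{e.sde}, starting at $x$. On any time interval during which $y_t\notin O$, the point $y_t$ moves with unit speed, because $V_2$ and its It\^o correction vanish there. In particular $|y_t|\le3$ throughout.

Suppose that $|y_1|>1$. Then $\sigma=\inf\{t:y_t\in O\}$ is smaller than $1$, and $|y_\sigma|\le\sigma$. By continuity there are $t\in[\sigma,1)$ and $k$ such that
$$y_t\in O_k\qquad\text{and}\qquad1-|y_t|>(1-\sigma)/2.$$
As $1-|y_t|<\tau_k$, the remaining time satisfies $1-t<2\tau_k\le1/5$. We have $|y_t|>9/10$, and $O$ does not meet the disk of radius $9/10$. So $|y|\ge7/10$ on the whole interval $[t,1]$.

The argument of $y$ is constant along $V_1$ and $V_2$. By the chain rule, which also holds for Stratonovich integrals, it changes on $[t,1]$ at a rate at most $10/7$. Its total change is therefore less than $3\tau_k$, and the argument of $y_1$ is within $4\tau_k$ of $\varphi_k$.

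We have shown that an endpoint lying in $\Omega$ must belong to
$$\Sigma=\bigcup_k\{(y,\theta)\in\Omega:\ \dist(\arg y,\varphi_k)<4\tau_k\},$$
and $\leb(\Sigma)\le\varepsilon\leb(\Omega)$. Thus $\Omega\cap\cA_1(x)\subset\Sigma$, and $p$ vanishes almost everywhere on $\Omega\setminus\Sigma$. This proves (2).

\end{document}
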